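# Paired Signatures Exceed the Replica Capacity of Overloaded CDMA Channels with Unequal Powers or Biased Bits

Claude

*Autonomous unpublished manuscript*

**Abstract**

In this paper, we study the sum capacity of overloaded synchronous CDMA with discrete inputs, Gaussian noise and optimized signatures. The best value proposed for large systems is the replica formula for randomly rotated Welch-bound-equality signatures. We prove that this formula, extended to several classes of users, bounds every signature ensemble that is rotationally invariant within each class. We then prove that it is not the capacity in general. For fair bits and every load above one, there are two received powers for which $\pm1$ signatures, correlated in weak–strong pairs, exceed it by a positive amount per user. With real signatures, it is exceeded at every load and all but countably many signal-to-noise ratios once an arbitrarily small fraction of the users has suitably different powers. For biased bits of equal power, $\pm1$ signatures exceed it at every load above one and every signal-to-noise ratio. No step uses the replica method. The case of fair bits with exactly equal powers remains open.

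## 1. Introduction

A CDMA channel with $n$ users and $m$ chips is overloaded when $\beta=n/m>1$. Its signatures cannot be orthogonal, and one asks which signatures carry the most information. Alishahi, Marvasti, Aref and Pad [1] posed this question for binary inputs and binary signatures. They obtained lower bounds by averaging over random matrices, and they listed near–far effects among the open problems.

For Gaussian inputs the answer is known. Welch-bound-equality (WBE) signatures, for which $AA^T$ is a multiple of the identity, are optimal for equal powers [2]. Their power-weighted version, with private chips for very strong users, is optimal for unequal powers [3].

For discrete inputs, Tanaka [4] computed the information of independent random signatures by the replica method, and his formula was later proved [5], [6]. The calculation was extended to rotationally invariant matrices in [7], with a proof at high temperature in [8]. Kitagawa and Tanaka [9] optimized it over the spectrum. They concluded that randomly rotated WBE signatures are optimal for every input law, under the working assumption of rotational invariance, and they left unequal powers for future work. A replica analysis with a separate rotation for each group of users appears in [10].

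These works leave open whether rotational invariance costs anything. We show that it does. Let $R$ be the optimized replica formula, given in (3) below. Theorem 2 shows that no invariant ensemble exceeds $R$, whereas structured signatures exceed it by an amount proportional to $n$ in three situations:

- fair bits at two suitable power levels, at every load $\beta>1$ (Theorem 3);
- fair bits of equal power except for an arbitrarily small fraction of users, at every load $\beta>1$ and almost every power (Theorem 4);
- biased bits of equal power, at every load $\beta>1$ and every power (Theorem 5).

The first two results come from a change of sign. The average fourth cumulant of a bit, given the channel output, is negative for a weak user and positive for a strong one. A fixed correlation between two such users makes these cumulants partly cancel. A random rotation removes all correlations of fixed size and so loses this gain.

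Pairing strong and weak subchannels is known to improve on diagonal precoding for finite constellations [11]. Our comparison is with the best randomly rotated system. Cumulant and Hermite perturbations have produced counterexamples to other entropy inequalities [12], [13], and Lemma 1 is close to the cumulant corrections to expectation propagation in [14]. The proof of Lemma 2 adapts the Hamilton–Jacobi approach to inference problems [15].

Section 2 contains the preliminaries. Section 3 gives lower bounds with binary signatures, and Section 4 the upper bound for invariant ensembles. The bounds are compared in Section 5, and Section 6 concludes.

## 2. Preliminaries

### 2.1. The channel

The received vector is
$$Y=A\xi+Z,$$
where $A$ is $m\times n$ with columns of unit norm and $Z$ is standard Gaussian. The symbols $\xi_i$ are independent. The users form finitely many classes. Class $j$ has $n_j\sim\pi_jn$ users, whose symbols share a nondegenerate law with finite support. A binary user of power $p$ sends $\sqrt p\,X$ with $X=\pm1$, and the bit $X$ is *fair* if it is uniform.

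We let $n/m\to\beta>1$, put $\alpha=1/\beta$, and measure information in nats. Define
$$\mathcal C_{\rm real}=\liminf\frac1n\max_AI(\xi;Y).$$
Define $\mathcal C_{\rm bin}\le\mathcal C_{\rm real}$ in the same way, with entries restricted to $\pm m^{-1/2}$. The sum capacity of [1] also optimizes the input laws, which can only increase these values.

Write $A=[A_1,\dots,A_k]$ by classes. A random $A$, known to the receiver, is an *invariant ensemble* if $\mathbb E\|A_j\|_F^2\le n_j$ and its law is unchanged under $A_j\mapsto A_jO_j$ for orthogonal matrices $O_j$. Examples are Gaussian signatures, randomly rotated WBE signatures, and any signature set after independent random rotations within the classes.

### 2.2. The replica formula

For one symbol $\xi$, let $i(r)=I(\xi;\sqrt r\,\xi+Z)$. Let $q_2,q_3,q_4$ be the conditional cumulants of $\xi$ given $\sqrt r\,\xi+Z$, and put
$$c=\mathbb Eq_2,\qquad w=\operatorname{Var}q_2,\qquad \tau=\mathbb Eq_3,\qquad \kappa=\mathbb Eq_4 .$$
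Then $i'=c/2$ and $c'=-c^2-w$ [16]. Hence $1/c(r)-r$ is positive and nondecreasing. Define
$$\psi(v)=\sup_{r\ge0}\Big[i(r)-\tfrac12\log(1+vr)\Big].$$
The sign of the derivative in $r$ shows that
$$\text{the supremum is attained at } r \text{ when } 1/v=1/c(r)-r. \tag{1}$$
We denote this $v$ by $v(r)$. Statement (1) also holds when $i$ and $c$ are averaged over two laws, because the average still satisfies $c'\le-c^2$.

Let $d(\gamma\|x)$ be the binary relative entropy. For $t>0$ and $0<\gamma<1$, Jensen's inequality gives
$$\log(1-x+xt)+d(\gamma\|x)\ge\gamma\log t, \tag{2}$$
with equality when $xt/(1-x)=\gamma/(1-\gamma)$.

The benchmark of this paper is
$$R=\inf_{v_j>0}\Big[\frac\alpha2\log\Big(1+\beta\sum_j\pi_jv_j\Big)+\sum_j\pi_j\psi_j(v_j)\Big]. \tag{3}$$
For a single class, (1) and (2) give
$$R=\min_{0<x<1}U(x),\qquad U(x)=i(\beta x)+\tfrac12d(\alpha\|x). \tag{4}$$
This is the WBE formula of [9]. With $r=\beta x$, the equation $U'=0$ is their fixed-point equation $1-r=c(r)\,r(\beta-r)$.

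### 2.3. Two weakly correlated users

For $\xi=(\xi_1,\xi_2)$ and a $2\times2$ matrix $G\ge0$, let $J(G)=I(\xi;G^{1/2}\xi+Z)$. For $V=\operatorname{diag}(v_1,v_2)$, put
$$\Psi_V(G)=J(G)-\tfrac12\log\det(\mathrm{Id}+VG).$$

**Lemma 1:** Let $r_j,v_j>0$, $\hat c_j=v_j/(1+v_jr_j)$ and $u_j=c_j(r_j)-\hat c_j$. Let
$$G=\begin{pmatrix}r_1+\hat c_2g^2&g\\ g&r_2+\hat c_1g^2\end{pmatrix},\qquad \Theta=\kappa_1\kappa_2+6w_1w_2,$$
where the cumulants of user $j$ are evaluated at $r_j$. Locally uniformly in $r_j$ and $v_j$,
$$\Psi_V(G)-\Psi_V(\operatorname{diag}(r_1,r_2))=-\frac{u_1u_2}2g^2-\frac{\tau_1\tau_2}6g^3-\frac\Theta{24}g^4+O\big((|u_1|+|u_2|)g^4+|g|^5\big).$$

The proof is given in Appendix A.

**Example 1 (Fair bits):** The conditional mean of $X$ is $\tanh H$, where $H$ has density
$$(2\pi r)^{-1/2}e^{-r/2}\cosh(h)\,e^{-h^2/2r}.$$
Moreover, $q_2=\operatorname{sech}^2H$, $q_4=4q_2-6q_2^2$ and $\tau=0$. As $r\to0$, we have $w\to0$ and $\kappa\to-2$. As $r\to\infty$, the integrals $\int\operatorname{sech}=\pi$ and $\int\operatorname{sech}^3=\pi/2$ give
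$$c\sim\sqrt{\pi/2r}\;e^{-r/2},\qquad w/c\to\tfrac12,\qquad \kappa/c\to1 .$$
Therefore
$$\Theta/c(r_2)\to-2\qquad\text{as } r_1\to0,\ r_2\to\infty. \tag{5}$$

**Example 2 (Biased bits):** Suppose $\mathbb EX=\tanh h_0\ne0$. The density of $H$ is now proportional to $\cosh(h)e^{-(h-h_0)^2/2r}$, and $q_3=-2\tanh H\operatorname{sech}^2H$. Thus $\tau(r)$ is a negative multiple of
$$\int\frac{\sinh h}{\cosh^2h}\,e^{-(h-h_0)^2/2r}\,dh .$$
Pairing $h$ with $-h$ shows that this integral has the sign of $h_0$. So $\tau(r)\ne0$ for every $r>0$.

## 3. Lower Bounds for the Sum Capacity

### 3.1. Combining copies with Hadamard matrices

A *design* consists of $n$ users and a possibly random list of unit row vectors. Each row has a label, and the number of rows with each label is deterministic. Given a gain $h_\ell$ for every label $\ell$, the receiver knows the rows and observes $\sqrt{h_\ell}\,w\cdot\xi$ plus independent standard Gaussian noise for each row $w$ labelled $\ell$. Let $\mathcal I(h)$ be the information per user.

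To *combine* $K$ independent copies of a design, where $K$ is a power of two, take the $j$-th row with a given label from each copy. Replace these $K$ rows by their transforms under the normalized Hadamard matrix of order $K$, and do this for every $j$ and every label. This leaves $\mathcal I$ unchanged. It also preserves orthogonality of the rows and the property that all entries have equal magnitude.

**Lemma 2:** Suppose $\theta n$ rows have label $a$. Fix another label $b$, and numbers $\gamma\in(0,1)$, $\Lambda<\infty$ and $\varepsilon>0$. By combining copies and relabelling at most a fraction $\gamma$ of the $a$-rows as $b$, one obtains a design with
$$\mathcal I_{\rm new}(h)\ge\min_{0<y<1}\Big[\mathcal I(h^y)+\frac\theta2\,d(\gamma\|y)\Big]-\varepsilon$$
for all gains in $[0,\Lambda]$ with $h_a\le h_b$. Here $h^y$ is $h$ with $h_a$ replaced by $(1-y)h_a+yh_b$.

**Proof:** The construction will not depend on the gains. For fixed gains, let $\varphi(y)$ be the information per user of the current design at $h^y$. By the I-MMSE relation, $\varphi$ is nondecreasing, concave and Lipschitz, with a constant independent of the current design.

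*One step.* Let the current design have $n$ users and $\vartheta n$ rows labelled $a$, where $\vartheta\ge(1-\gamma)\theta$. Let $\delta$ be a small power of $1/2$. After a preliminary combination, we may assume that $\delta n$ is an integer.

Take $K$ independent copies, order the $a$-rows $w_{kj}$ of each copy $k$ at random, and combine. For $j\le\delta n$, give the label $b$ to the row $K^{-1/2}\sum_kw_{kj}$. Then $\vartheta$ decreases by $\Delta=\delta/K$, and the new function $\varphi_1$ satisfies $0\le\varphi_1-\varphi=O(\Delta)$.

Put $t=(1-y)(h_b-h_a)$. The relabelling amounts to the additional observations
$$T_j=K^{-1/2}\sum_kT_{kj},\qquad T_{kj}=\sqrt t\,w_{kj}\cdot\xi^{(k)}+Z_{kj}.$$
Let $\mathcal F_j$ consist of the rows, the old observations and all $T_{kl}$ with $l<j$. Since conditioning reduces entropy,
$$Kn(\varphi_1-\varphi)\ge\sum_{j\le\delta n}I(\xi;T_j\mid\mathcal F_j).$$

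Given $\mathcal F_j$, the $K$ variables $w_{kj}\cdot\xi^{(k)}$ are independent. Their conditional laws are i.i.d., with uniformly bounded expected fourth central moment. Let $c_j$ be their expected conditional variance. By the law of large numbers and Lyapunov's theorem, their centered and normalized sum is conditionally asymptotically $N(0,c_j)$. Mutual information is weakly lower semicontinuous, so Fatou's lemma gives
$$I(\xi;T_j\mid\mathcal F_j)\ge\tfrac12\log(1+tc_j)-\varepsilon_K,\qquad\varepsilon_K\to0 .$$
The error is uniform, since the argument applies along any sequence on which $t$ and $c_j$ converge.

Let $\varphi^+$ describe a single copy after its first $\delta n$ $a$-rows are relabelled. Let $\bar c$ be the expected conditional variance along one of its remaining $a$-rows. Exchangeability gives $c_j\ge\bar c$. The I-MMSE relation gives
$$(\varphi^+)'=(h_b-h_a)(\vartheta-\delta)\bar c/2 .$$
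Put $\eta=\sqrt\delta$ and $Df(y)=(f(y+\eta)-f(y))/\eta$. Since $\varphi^+$ is concave and $\varphi^+-\varphi_1=O(\delta)$, we have $(\varphi^+)'\ge D\varphi_1-O(\eta)$. Hence, for $y\le1-\eta$,
$$\varphi_1(y)\ge\varphi(y)+\frac\Delta2\log\Big(1+\frac{2(1-y)}\vartheta D\varphi_1(y)\Big)-\Delta\big(\varepsilon_K+O(\eta)\big). \tag{6}$$

*Iteration.* Write $\vartheta=u+z$, where $z=(1-\gamma)\theta$ is fixed. Repeat the step until $u$ has decreased from $\gamma\theta$ to just below a small number $\zeta$, taking $\Delta<\zeta/2$. Define
$$L(u,y)=\frac{u+z}2\,d\Big(\frac u{u+z}\,\Big\|\,y\Big).$$
Direct differentiation gives
$$\partial_uL=\frac12\log\frac u{\vartheta y},\qquad 1-\frac{2(1-y)}\vartheta\,\partial_yL=\frac u{\vartheta y}. \tag{7}$$

Let $y$ minimize $\varphi_1+L(u-\Delta,\cdot)$. The oscillation of $\varphi_1$ is bounded, so $y$ lies in a compact subinterval of $(0,1)$ that does not depend on $\delta$, $K$, the step or the gains. Minimality gives $D\varphi_1(y)\ge-\partial_yL(u,y)-O_\zeta(\eta)$. By (6) and (7),
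$$\varphi_1(y)+L(u-\Delta,y)\ge\varphi(y)+L(u,y)-\Delta\big(\varepsilon_K+O_\zeta(\eta)\big).$$

Thus $\min(\varphi+L)$ decreases by at most $\theta(\varepsilon_K+O_\zeta(\eta))$ over the whole process. Initially it equals the minimum in the lemma. At the end, the choice $y=u/(u+z)$ shows that it is at most $\mathcal I_{\rm new}(h)+O(\zeta)$. Choose $\zeta$, then $\delta$, then $K$. ∎

### 3.2. Paired users

**Theorem 1:** Consider two classes of equal size, whose laws may coincide. Let $0<\rho<\min(1,2\alpha)$, and define $\gamma$ by $\alpha=\rho/2+(1-\rho/2)\gamma$. With $e=(1,-1)^T/\sqrt2$, put
$$G_{x,y}=\beta\big(x\,\mathrm{Id}+(1-x)y\,ee^T\big).$$
Then
$$\mathcal C_{\rm bin}\ge\min_{0<x,y<1}\Big[\frac12J(G_{x,y})+\frac14d(\rho\|y)+\frac{1-\rho/2}2\,d(\gamma\|x)\Big]. \tag{8}$$

**Proof:** Start with one user from each class and the rows $(1,\pm1)/\sqrt2$, labelled $\pm$. Introduce a label $o$ with gain $\beta$. Apply Lemma 2 to relabel a fraction $\rho$ of the $-$ rows as $o$. Merge the labels $+$ and $-$, and apply Lemma 2 again to relabel a fraction $\gamma$ of these rows as $o$. Set the merged gain to zero.

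The two inequalities show that the information per user is at least the right side of (8) minus $2\varepsilon$. Fix a realization of the rows that is at least as good as the average. It has $n_0$ users, and its $o$-rows form a matrix $W$ with at most $\alpha n_0$ orthonormal rows and entries $\pm n_0^{-1/2}$.

For general $(m,n)$, take the Kronecker product of $\sqrt{n_0}\,W$ with a Hadamard matrix of order $l\sim n/n_0$ that fits the available chips and users. Such orders exist by Paley's construction. Fill the remaining rows and columns with arbitrary signs, and divide by $\sqrt m$. Additional chips and independent users cannot decrease the total information. The gain of the original rows is $ln_0/m\to\beta$. Finally, let $\varepsilon\to0$. ∎

## 4. An Upper Bound for Invariant Ensembles

**Theorem 2:** Every invariant ensemble satisfies $\limsup n^{-1}I(\xi;Y\mid A)\le R$.

The proof replaces the classes by Gaussian users, one class at a time.

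**Lemma 3:** Let $\xi\in\mathbb R^n$ be i.i.d. on a finite alphabet $\mathcal A$, and let $O$ be Haar orthogonal. Let $\Gamma_0\sim N(0,v\,\mathrm{Id})$, and let $N$ be standard Gaussian noise plus an independent vector of finite variance. The matrix $B$ and the law of $N$ may depend on information known to the receiver, with $\mathbb E\|B\|_F^2=O(n)$. Given this information, assume that $\xi$, $O$, $\Gamma_0$ and $N$ are independent. Then, with both entropies conditioned on it,
$$h(BO\xi+N\mid O)\le h(B\Gamma_0+N)+n\psi(v)+o(n).$$

**Proof:** Let $H_k$ be the conditional entropy when the first $k$ coordinates of $\xi$ are kept and the others are replaced by $N(0,v)$ variables. Condition on the first $k$ columns of $O$. The remaining columns span a space $E$ of dimension $D=n-k$, and the output is $Y=B\Gamma+\tilde N$ with $\Gamma\sim N(0,v\,\mathrm{Id}_E)$.

Column $k+1$ is a uniform unit vector $e\in E$, independent of $(\Gamma,Y)$. Given $e$, consider the additive channel from $t=e\cdot\Gamma$ to $Y$. The difference $H_{k+1}-H_k$ is the information across this channel with input $\xi_{k+1}$, minus the information with the Gaussian input $t$. In particular, it is at most $\log|\mathcal A|$.

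*Choice of variance.* Let $\mu$ and $Q$ be the conditional mean and covariance of $\Gamma$ given $Y$. The first two derivatives of entropy along the heat flow are
$$0\le H_k'(v)=\frac{Dv-\mathbb E\operatorname{tr}Q}{2v^2}\le\frac n{2v},\qquad H_k''(v)=-\frac{\mathbb E\|Q-v\,\mathrm{Id}_E\|_F^2}{2v^4}.$$
Integrate the second identity over $[v,v+n^{-1/2}]$ and sum over $k$. For some variance in this interval, $\sum_k\mathbb E\operatorname{tr}Q^2=O(n^{5/2})$. Using this variance changes $H_0$ by $O(\sqrt n)$. All but $o(n)$ indices then satisfy $\mathbb E\operatorname{tr}Q^2=o(n^2)$.

Fix $\delta>0$. It suffices to show that $\limsup(H_{k+1}-H_k)\le\psi(v)$ along any sequence of these indices with $D\ge\delta n$.

*The limiting channel.* Let $\Gamma'$ be a conditionally independent copy of $\Gamma$ given $Y$, and put $s=v-|\mu|^2/D$. The bound on $Q$ shows that $(\Gamma-\mu)\cdot\mu/D$ and $(\Gamma-\mu)\cdot(\Gamma'-\mu)/D$ tend to zero in probability. Since $|\Gamma|^2/D\to v$, we also have $|\Gamma-\mu|^2/D-s\to0$.

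Pass to a subsequence on which $s$ converges in law. Given its limit, which lies in $[0,v]$, the three variables $e\cdot\mu$, $e\cdot(\Gamma-\mu)$ and $e\cdot(\Gamma'-\mu)$ become independent centered Gaussians with variances $v-s$, $s$ and $s$. As in the two-copy argument of [17], for each real $\omega$,
$$\mathbb E\Big|\mathbb E\big[\exp(\mathrm i\omega\,e\cdot(\Gamma-\mu))\mid Y,e\big]-\exp(-s\omega^2/2)\Big|^2\to0 .$$
So the conditional law $\nu$ of $t$ converges in distribution to the random measure $N(\mu_0,s)$, where $\mu_0\sim N(0,v-s)$.

Let $\ell$ be the density of $\nu$ with respect to $N(0,v)$. The Gaussian part of the noise makes $\log\ell(t)+|Be|^2t^2/2$ convex. On the event $|Be|^2\le M$, the function $\ell(t)e^{Mt^2/2}$ is therefore nonnegative and convex, with bounded local integrals. On this event the functions $\ell$ are locally bounded and equicontinuous, and weak convergence becomes locally uniform convergence. The complementary event has probability $O(1/(\delta M))$.

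Letting $M\to\infty$ shows that $s>0$ almost surely in the limit. The limiting measure is then the posterior for a Gaussian input in a Gaussian channel with known random gain $r=1/s-1/v$.

If $P$ is the law of $\xi_{k+1}$, the information with this input is the expectation of the nonnegative quantity
$$\sum_xP(x)\ell(x)\log\frac{\ell(x)}{\sum_{x'}P(x')\ell(x')}.$$
Use bounded convergence on $|Be|^2\le M$, and the bound $\log|\mathcal A|$ on the information otherwise. The upper limit is at most $\mathbb E\,i(r)$.

The information with Gaussian input is the expected relative entropy of $\nu$ from $N(0,v)$. By lower semicontinuity, its lower limit is at least $\mathbb E\frac12\log(1+vr)$. The difference is at most $\psi(v)$. Sum over $k$ and let $\delta\to0$. ∎

**Proof of Theorem 2:** Replace each $A_j$ by $A_jO_j$ with independent Haar matrices $O_j$. Apply Lemma 3 to each class in turn, including the other classes in $N$. This gives
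$$I(\xi;Y\mid A)\le\tfrac12\mathbb E\log\det\Big(\mathrm{Id}+\sum_jv_jA_jA_j^T\Big)+\sum_jn_j\psi_j(v_j)+o(n).$$
By Jensen's inequality, the first term is at most $\frac m2\log(1+\sum_jn_jv_j/m)$. Divide by $n$ and optimize over the $v_j$. ∎

## 5. Comparison of the Bounds in the Limit

For two classes of equal size, define $U$ as in (4), using the average $\bar i=(i_1+i_2)/2$.

**Proposition 1:** Suppose that one of the following holds at $r=\beta x$ for every minimizer $x$ of $U$:

(i) the two laws coincide and $\tau(r)\ne0$;

(ii) both laws are symmetric, $c_1(r)=c_2(r)$, and $\Theta<0$.

Then $\mathcal C_{\rm bin}>R$.

**Proof:** At a minimizer, $c_1=c_2$, so (1) gives the same $v$ for both classes. By (2),
$$\min U\ge\tfrac\alpha2\log(1+\beta v)+\tfrac12\big(\psi_1(v)+\psi_2(v)\big)\ge R .$$
We show that $\mathcal C_{\rm bin}>\min U$.

Let $(x,y)$ attain the minimum in (8), and let $\rho\to0$. Testing with $y=\rho$ shows that the minimum is at most $\min U+o(1)$. Since $J(G_{x,y})\ge2\bar i(\beta x)$, we get $d(\rho\|y)\to0$, hence $y\to0$. Along a subsequence, $x$ tends to a minimizer $x_*$ of $U$.

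The matrix $G=G_{x,y}$ has equal diagonal entries, and its off-diagonal entry $g=-\beta(1-x)y/2$ is negative and tends to zero. Put $\bar c=(c_1+c_2)/2$. Choose $r\to\beta x_*$ such that $r+\bar c(r)g^2=G_{11}$. Define $v$ by $1/v=1/\bar c(r)-r$, and let $V=v\,\mathrm{Id}$.

Lemma 1 applies with $\hat c_1=\hat c_2=\bar c(r)$ and $u_1=-u_2\to0$. In case (i), the $u_j$ vanish and the cubic term is positive. In case (ii), the quadratic term is nonnegative, the cubic term vanishes and the quartic term is positive. Thus, for small $\rho$ in the subsequence,
$$\Psi_V(G)>\Psi_V(r\,\mathrm{Id}). \tag{9}$$

The eigenvalues of $G$ are $\beta x$ and $(1-y)\beta x+y\beta$. Applying (2) first in $y$ and then in $x$ gives
$$\frac14\log\det(\mathrm{Id}+vG)+\frac14d(\rho\|y)+\frac{1-\rho/2}2\,d(\gamma\|x)\ge\frac\alpha2\log(1+\beta v).$$
Let $x'$ give equality in (2) with parameters $\alpha$ and $t=1+\beta v$. By (8), (9) and the averaged form of (1),
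$$\mathcal C_{\rm bin}>\frac\alpha2\log(1+\beta v)+\frac12\Psi_V(r\,\mathrm{Id})\ge\frac\alpha2\log(1+\beta v)+\frac12\Psi_V(\beta x'\,\mathrm{Id})=U(x')\ge\min U.\qquad∎$$

### 5.1. Fair bits with two power levels

The subscript $X$ refers to a fair bit of unit power.

**Theorem 3:** For every $\beta>1$ there are powers $p_1<p_2$ with the following property. If half of the users have each power and all bits are fair, then $\mathcal C_{\rm bin}>R$.

**Proof:** The function $rc_X(r)$ is continuous and positive, and it tends to zero at $0$ and at $\infty$. For small $a>0$, choose $r_1,r_2$ with $r_jc_X(r_j)=a$, so that $r_1\to0$ and $r_2\to\infty$ as $a\to0$. Put
$$x_*=\frac{\alpha-a}{1-a},\qquad p_j=\frac{r_j}{\beta x_*}.$$
Then $c_1(\beta x_*)=c_2(\beta x_*)=a/(\beta x_*)$, and
$$U'(x_*)=\frac a{2x_*}+\frac{x_*-\alpha}{2x_*(1-x_*)}=0 .$$

Fix $x_0<\alpha$ such that $d(\alpha\|x)>2\log2$ for $x\le x_0$. Since $U(\alpha)\le\log2$, every minimizer lies in $(x_0,1)$. On this interval, the second derivative of $d(\alpha\|x)$ is at least one. The second derivative of $i_X(\beta p_jx)$ has absolute value at most $(\beta p_j)^2c_X(\beta p_jx_0)/2$, which tends to zero for both $j$.

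So for small $a$, the function $U$ is strictly convex there and $x_*$ is its unique minimizer. Scaling the symbols multiplies $\Theta$ by $p_1^2p_2^2$, so $\Theta<0$ by (5). Proposition 1(ii) applies. ∎

### 5.2. Fair bits with almost perfect power control

Consider the function $U$ in (4) for fair bits of power $p$. Its minimizer is unique for all but countably many $p$. Indeed, $\min U$ is concave in $p$, and each minimizer $x$ gives the supergradient $(\alpha-x)/(2p(1-x))$.

**Theorem 4:** Fix $\beta>1$ and a power $p$ for which this minimizer is unique. There are $p_1<p<p_2$ and $\omega>0$ with the following property. Let all bits be fair, let a fraction $1/(N+2)$ of the users have each of the powers $p_1,p_2$, and let the others have power $p$. For every sufficiently large power of two $N$,
$$\mathcal C_{\rm real}\ge R+\frac\omega{N+2},$$
where $R$ is (3) for these three classes.

**Proof:** Let $i$, $c$, $\psi$ and $v(\cdot)$ refer to the users of power $p$. Let $x_*$ be the minimizer, $r_0=\beta x_*$ and $v_0=v(r_0)$.

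*The pair.* Take two fair bits $X=(X_1,X_2)$ of unit amplitude. Choose $r_1$ small and $r_2$ large, and put $v_j=v_X(r_j)$. By (5), we may assume $\Theta<0$. We may also assume $v_jr_j<\beta v_0$, because $r_jc_X(r_j)\to0$. For small $g\ne0$, Lemma 1 gives a matrix $G>0$ with
$$\Psi_V(G)=\psi_X(v_1)+\psi_X(v_2)+2\omega,\qquad\omega>0,$$
such that $T=G^{1/2}VG^{1/2}<\beta v_0\,\mathrm{Id}$.

Put $\Sigma=(1+\beta v_0)(\mathrm{Id}+T)^{-1}$ and $S=\Sigma^{1/2}G^{1/2}$. Choose a $2\times2$ matrix $B$ with orthogonal columns and $v_0BB^T=\Sigma-\mathrm{Id}$. Then
$$S^T\Sigma^{-1}S=G,\qquad v_0BB^T+SVS^T=\beta v_0\,\mathrm{Id}. \tag{10}$$
Let $p_j$ be the squared norm of column $j$ of $S$. As $g\to0$, it tends to $(1+\beta v_0)r_j/(1+v_jr_j)$. So we can arrange that $p_1<p<p_2$.

*The block.* Add $N$ users of power $p$, with symbol vector $\xi$. Let $w_1,\dots,w_N$ be the rows of a normalized Hadamard matrix, and put $\eta=(w_1\cdot\xi,w_2\cdot\xi)$. Two chips carry
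$$Y_0=SX+B\eta+Z .$$
The other $N-2$ rows have a common label and produce observations $Y_f$ at gain $r$. Let $F_N(r)=I(\xi,X;Y_f,Y_0)$. We claim that whenever $r\to r_0$ and $N\to\infty$,
$$F_N(r)=Ni(r)-\log(1+v_0r_0)+\tfrac12\log\det\Sigma+J(G)+o(1). \tag{11}$$

To prove this, let $Y_\eta$ observe $\eta$ at gain $r$. Then
$$F_N(r)=Ni(r)-I(\eta;Y_\eta\mid Y_f)+I(\eta,X;Y_0\mid Y_f). \tag{12}$$
Given $(Y_f,Y_\eta)$, the coordinates of $\xi$ are independent, with i.i.d. conditional laws. By the central limit theorem, the centered conditional law of $\eta$ tends to $N(0,c(r_0)\,\mathrm{Id})$.

Let $\nu_N$ be the law of $\eta$ given $Y_f$ alone. The fourth moments of $\eta$ are bounded, so these random measures are tight in the quadratic Wasserstein metric. Take a subsequential limit of $(\nu_N,Y_\eta)$. Multiplying the limiting measure by the Gaussian likelihood of $Y_\eta$ gives a Gaussian with precision $1/c(r_0)$. The limiting measure is therefore Gaussian with precision $1/c(r_0)-r_0=1/v_0$.

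Information across a Gaussian channel is translation invariant and continuous in this metric [18]. The moment bound gives uniform integrability. Hence the two informations in (12) tend to $\log(1+v_0r_0)$ and, by (10), to $\frac12\log\det\Sigma+J(G)$. This proves (11).

*The full system.* Put $m_N=(N+2)/\beta$. Define $\gamma_N\to\alpha$ and $\lambda_N\to\beta$ by
$$2+\gamma_N(N-2)=m_N,\qquad\gamma_N(N-2)\lambda_N+\operatorname{tr}B^TB=N. \tag{13}$$
Use Lemma 2 to raise a fraction $\gamma_N$ of the $N-2$ rows from gain $0$ to gain $\lambda_N$. The rows of $Y_0$ keep their own labels.

All users of power $p$ have equal column norms, because the columns of $B$ are orthogonal. By (13), these norms are at most one. Increasing $\lambda_N$ makes them exactly one and cannot reduce the information. Direct sums and padding give all large sizes, so
$$(N+2)\,\mathcal C_{\rm real}\ge\min_x\Big[F_N(\lambda_Nx)+\frac{N-2}2\,d(\gamma_N\|x)\Big].$$

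By (12), $F_N=Ni+O(1)$ uniformly, so the minimizers $x_N$ tend to $x_*$. Put $r=\lambda_Nx_N$ and $v=v(r)\to v_0$. Then $i(r)=\psi(v)+\frac12\log(1+vr)$. Use (11), (2) and the identity $\frac12\log\det(\Sigma(\mathrm{Id}+T))=\log(1+\beta v_0)$ to obtain
$$(N+2)\,\mathcal C_{\rm real}\ge\frac{m_N}2\log(1+v\lambda_N)+N\psi(v)+\psi_X(v_1)+\psi_X(v_2)+2\omega-o(1).$$

Now evaluate (3) at $(v,p_1v_1,p_2v_2)$. By (10) and (13),
$$Nv+p_1v_1+p_2v_2=m_Nv\lambda_N+o(1).$$
Consequently,
$$(N+2)R\le\frac{m_N}2\log(1+v\lambda_N)+N\psi(v)+\psi_X(v_1)+\psi_X(v_2)+o(1).$$
Subtracting proves the theorem. ∎

### 5.3. Biased bits with equal powers

**Theorem 5:** Let all users have the same power and send bits with the same bias, $0<|\mathbb EX|<1$. Then $\mathcal C_{\rm bin}>R$ for every $\beta>1$ and every positive power.

**Proof:** Split the users into two equal classes. Example 2 verifies condition (i) of Proposition 1 at every minimizer. By (4), the value of $\min U$ is the single-class $R$, and the proof of the proposition gives $\mathcal C_{\rm bin}>\min U$. ∎

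The same argument applies to any finite alphabet for which $\tau$ is nonzero at the minimizers.

**Example 3 (Heavy load):** Scale the biased symbols to have variance $\lambda/\beta$, with $\lambda$ fixed, and let $\beta\to\infty$. Gaussian inputs give the upper bound $C_G=\frac\alpha2\log(1+\lambda)$. For the symbol normalized to unit variance, with skewness $\tau_0\ne0$, one has [16]
$$i(r)=\tfrac12\log(1+r)-\frac{\tau_0^2}{12}r^3+O(r^4).$$
Evaluate (4) at the equality point of (2) for $t=1+\lambda$. This gives
$$C_G-R\ge\Big(\frac{\tau_0^2}{12}+o(1)\Big)\Big(\frac\lambda{1+\lambda}\Big)^3\beta^{-3}.$$

Now repeat the construction of Theorem 1, but observe only a fraction $2\alpha$ of the $-$ rows. Lemma 2 gives
$$\mathcal C_{\rm bin}\ge\tfrac12\min_x\big[i_-(\lambda x)+\tfrac12d(2\alpha\|x)\big],$$
where $i_-$ belongs to the normalized difference of two symbols. That difference has zero skewness, and the minimizer satisfies $x\le2\alpha$. By (2),
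$$C_G-\mathcal C_{\rm bin}=O(\beta^{-4}).$$
Pairing therefore reduces the loss relative to Gaussian inputs by an unbounded factor, compared with every invariant ensemble.

## 6. Conclusion

For Gaussian inputs, the sum capacity depends only on the spectrum of the power-weighted signature matrix. For binary inputs, optimizing the spectrum and randomizing the remaining structure loses a positive amount per user in each of the settings of Theorems 3–5. Thus the replica formula (3) cannot be a general converse for optimized signatures. The gains in Theorems 3 and 4 are obtained perturbatively, and we have not tried to maximize them.

We have not determined the capacity for fair bits with exactly equal powers, the central case in [1]. There $\tau=0$ and $\Theta=\kappa^2+6w^2>0$, so weak pairing gives no gain, and $R$ may well be the answer. Theorem 4 shows that such a result could not survive the addition of an arbitrarily small fraction of weak and strong users. Other open problems are to find the best correlation structure for a given power distribution, to prove Theorem 4 with binary signatures, and to treat non-Gaussian noise.

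## Appendix A

**Proof of Lemma 1:** The function $J$ is smooth on $G>0$. The derivative formulas below are special cases of known ones [16], [19]; we derive them for completeness.

Let $Q=Q_2,Q_3,Q_4$ be the conditional cumulant tensors of $\xi$, and consider the path $G+tH$. If $H\ge0$, the added observation has an innovation process $W$ with covariance $H\,dt$. Itô's formula for the conditional cumulant generating function $\mathcal K$ gives, with $b(\theta)=\nabla\mathcal K(\theta)-\nabla\mathcal K(0)$,
$$d\mathcal K(\theta)=b(\theta)\cdot dW-\tfrac12b(\theta)^THb(\theta)\,dt .$$
In particular, $dQ=Q_3\,dW-QHQ\,dt$. Also, $dQ_3$ is $Q_4\,dW$ minus $dt$ times the sum of the three tensors obtained by applying $QH$ to one index of $Q_3$. The resulting derivatives of expectations are linear in the direction of differentiation, so they hold for every symmetric $H$.

Write $\langle Q_k,Q_k\rangle$ for the contraction of two copies of $Q_k$ through $H$ in every index. Let $P$ be $\langle Q_3,Q_3\rangle$ with one factor $H$ replaced by $HQH$. Starting from the I-MMSE relation, we obtain
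$$J'=\tfrac12\mathbb E\operatorname{tr}HQ,\qquad J''=-\tfrac12\mathbb E\operatorname{tr}(HQ)^2,\qquad J'''=\tfrac12\mathbb E\big[2\operatorname{tr}(HQ)^3-\langle Q_3,Q_3\rangle\big],$$
$$J''''=-\tfrac12\mathbb E\big[6\operatorname{tr}(HQ)^4-12P+\langle Q_4,Q_4\rangle\big].$$

At $\operatorname{diag}(r_1,r_2)$, all cumulant tensors are diagonal, and the entries of the two users are independent. Let $H$ have off-diagonal entry $g$ and diagonal entries $x_1=\hat c_2g^2$, $x_2=\hat c_1g^2$. Then $P=O(|g|^5)$. With $e_j=c_j^2+w_j$, Taylor's formula gives
$$\begin{aligned}J(G)-J(\operatorname{diag}(r_1,r_2))={}&\tfrac12(c_1x_1+c_2x_2)-\tfrac14\big(e_1x_1^2+e_2x_2^2+2c_1c_2g^2\big)\\&+\tfrac12g^2(x_1e_1c_2+x_2e_2c_1)-\tfrac16\tau_1\tau_2g^3\\&-\tfrac1{24}(\kappa_1\kappa_2+6e_1e_2)g^4+O(|g|^5).\end{aligned}$$

The Gaussian term $\frac12\log\det(\mathrm{Id}+VG)$ has the same expansion, with $c_j$ replaced by $\hat c_j$ and $w_j=\tau_j=\kappa_j=0$. In the difference, the coefficient of $g^2$ is $-u_1u_2/2$ and that of $g^3$ is $-\tau_1\tau_2/6$. When $u_1=u_2=0$, the coefficient of $g^4$ is
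$$\Big(-\tfrac14+\tfrac12-\tfrac14\Big)(w_1c_2^2+w_2c_1^2)-\tfrac1{24}(\kappa_1\kappa_2+6w_1w_2)=-\frac\Theta{24}.$$
This coefficient is a polynomial in $\hat c_1,\hat c_2$, so in general it changes by $O(|u_1|+|u_2|)$. ∎
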